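\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of Wang's theorem]
{A short proof of Wang's theorem on the cohomological equation for parabolic actions in $SL(n,\RR)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\em Key words and phrases:} Cohomological equation, unipotent flow, cocycle rigidity, tame estimate, Hardy inequality}

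\begin{abstract}
Let $(\pi,\HH)$ be a unitary representation of $SL(n,\RR)$, $n\geq 3$, with no invariant vectors, let $\uu$ be a root vector and let $g$ be a smooth vector. Z.~J.~Wang proved that every solution $f\in\HH$ of $\uu f=g$ is smooth and obeys tame Sobolev estimates, and that a solution exists once all invariant distributions vanish on $g$. We give a short proof of this theorem. Wang's spectral criterion for solvability and her theorem on the cocycle equation follow quickly.

The estimates come from a commutator identity in $\mathfrak{sl}(2,\RR)$. Smoothness comes from Hardy's inequality, applied around the hexagon of roots of $\mathfrak{sl}(3,\RR)$. We use neither the Flaminio--Forni theorem nor the unitary dual of any group containing $SL(2,\RR)$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Algebraic actions and their cohomology}
Let $G$ be a semisimple Lie group and $\Gamma$ a lattice in $G$. A closed abelian subgroup of $G$ acts on $G/\Gamma$ by translations. Two families of such algebraic actions have received most attention:
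\begin{itemize}
\item partially hyperbolic actions, where the subgroup lies in a split Cartan subgroup;

\medskip
\item parabolic actions, where the subgroup is unipotent.
\end{itemize}
For the first family, cocycle rigidity in higher rank goes back to Katok and Spatzier \cite{KS} and rests on exponential decay of matrix coefficients. For the second the decay is only polynomial, and the known results were obtained by computing in irreducible representations. Flaminio and Forni \cite{FF} solved the cohomological equation of the horocycle flow in this way. Mieczkowski \cite{Mi} and Ram\'irez \cite{Ra} built on their work to prove cocycle rigidity for several unipotent actions.

Wang \cite{W} treated the root flows of $SL(n,\RR)$, $n\geq3$, and extended her results to other groups in \cite{W2}. Her main theorem, Theorem \ref{th:main} below, was recently applied to time changes by Ravotti and Wei \cite{RW}. Its proof in \cite{W} describes the unitary dual of $SL(2,\RR)\ltimes\RR^2$ by Mackey theory and gains derivatives of the solution one at a time in each irreducible model. One model needs a separate argument, the estimates rely on \cite{FF}, and a further induction assembles the copies of $SL(2,\RR)\ltimes\RR^2$ in $SL(n,\RR)$. The cocycle equation requires in addition the dual of $(SL(2,\RR)\ltimes\RR^2)\ltimes\RR^3$. The papers \cite{W2} and \cite{TW} also work with Mackey models, and we know of no proof by another method.

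In this paper we separate the estimates from the regularity. For a solution already known to be smooth, the tame estimates follow from two integrations by parts in $\mathfrak{sl}(2,\RR)$. They show that the smooth coboundaries form a closed subspace, so the Hahn--Banach theorem identifies the obstructions. For regularity we work in $SL(3,\RR)$ and show that if the derivative of $f$ along one root is a smooth vector, then so is its derivative along the next root. After one turn around the six roots, $f$ is smooth. These two arguments, Lemma \ref{le:sl2} and Proposition \ref{po:hex}, are the new ingredients. From representation theory we quote three classical results: elliptic regularity and the theorems of Howe--Moore and Stone--von Neumann.

Several other steps have precedents. Estimating one direction at a time and concluding by elliptic regularity is the scheme of \cite{W}. The treatment of the directions that normalize the flow is the centralizer trick of \cite[Proposition 6.4]{W}, credited there to Flaminio. Our use of Hardy's inequality is close to the integration along orbits in \cite[Lemmas 6.7 and 6.8]{W}. Corollary \ref{cor:gap} is an infinitesimal version of Kazhdan's argument for relative property $(T)$, as made quantitative by Burger \cite{Bu}. Identity \eqref{for:casimir} is a form of the Casimir relation, which Ratner \cite{Rat} used to study mixing and Ravotti \cite{Rav} used to study horocycle averages.

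\section{Background, definitions, and statement of results}
\subsection{Preliminaries on cocycles}
A smooth $\CC$-valued cocycle over the flow of a vector field $\uu$ is determined by its derivative $g$ at time zero. It is a coboundary when the \emph{cohomological equation} $\uu f=g$ can be solved. A smooth cocycle over the $\RR^2$-action of two commuting fields $\uu$, $\mathfrak v$ is determined by a pair of functions satisfying the \emph{cocycle equation} $\uu f=\mathfrak v g$. It is a coboundary when there is a \emph{common solution}, meaning a function $h$ with $\uu h=g$ and $\mathfrak vh=f$. For algebraic actions these are equations in $L^2(G/\Gamma)$, and they make sense in every unitary representation of $G$.

\subsection{Statement of the results}
Throughout, $G=SL(n,\RR)$ with $n\geq3$, $\mathfrak g$ is its Lie algebra, and $(\pi,\HH)$ is a unitary representation of $G$ with no non-zero invariant vector. We take $\HH$ separable. This loses nothing, since finitely many vectors always lie in a separable subrepresentation. Constants $C_s$ depend only on $s$ and $n$. Sobolev norms and distributions are recalled in Section \ref{sec:prelim}.

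The \emph{root vectors} are the matrix units $\uu_{i,j}$, $i\neq j$, and $U_{i,j}=\exp(\RR\uu_{i,j})$. Let $E_{i,j}$ be the set of root vectors other than $\uu_{i,j}$ in row $i$ or column $j$. Let $\bar E_{i,j}$ be the set of $\uu_{k,\ell}$ with $\{k,\ell\}\cap\{i,j\}=\emptyset$. These are the sets defined by commutators in \cite{W}.

The three theorems below are Theorems 2.1, 2.2 and 2.3 of \cite{W}, where the loss of derivatives is $7$ in place of our $5$. The first is the main one.

\begin{theorem}\label{th:main}
Let $g\in\HH^\infty$.
\begin{enumerate}
\item If $f\in\HH$ and $\uu_{i,j}f=g$, then $f\in\HH^\infty$ and
\begin{align*}
\norm{f}_s\leq C_s\norm{g}_{s+5}\qquad\forall\,s\geq0.
\end{align*}
For even integers $s$ one can replace $s+5$ by $s+3$.

\medskip
\item If every $U_{i,j}$-invariant distribution vanishes on $g$, then $g=\uu_{i,j}f$ for some $f\in\HH^\infty$.
\end{enumerate}
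\end{theorem}

The obstructions can also be read from the spectrum of the flow at $0$.

\begin{theorem}\label{th:spec}
\begin{enumerate}
\item The spectral measure of each $v\in\HH$ for $U_{i,j}$ is absolutely continuous. Denote the square root of its density by $D_{i,j}(v)$.

\medskip
\item If $g\in\HH^2$ and $Z\in E_{i,j}$, then $D_{i,j}(Z^2g)$ has a continuous representative.

\medskip
\item If $g\in\HH^\infty$ and $\uu_{i,j}f=g$ is solvable in $\HH$, then $D_{i,j}(Z^2g)(0)=0$ for all $Z\in E_{i,j}$.

\medskip
\item Conversely, let $g\in\HH^\infty$ and let $Z,Z'\in E_{i,j}$ have no index in common. If $D_{i,j}(Z^2g)(0)=D_{i,j}(Z'^2g)(0)=0$, then $\uu_{i,j}f=g$ is solvable in $\HH^\infty$.
\end{enumerate}
\end{theorem}

For the cocycle equation one has the following.

\begin{theorem}\label{th:cocycle}
Let $f,g\in\HH^\infty$ satisfy $\uu_{i,j}f=\uu_{k,\ell}g$. Assume that either
\begin{enumerate}
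\item $\uu_{i,j}\in\bar E_{k,\ell}$, or

\medskip
\item $\uu_{i,j}\in E_{k,\ell}$ and $g=Zp$, where $p\in\HH$ and $Z\in(E_{i,j}\cap E_{k,\ell})\cup\{\uu_{k,\ell}\}$.
\end{enumerate}
Then there is $h\in\HH^\infty$ with $\uu_{i,j}h=g$ and $\uu_{k,\ell}h=f$, and $\norm{h}_s\leq C_s\norm{g}_{s+5}$ for all $s\geq0$.
\end{theorem}

Explicit examples in \cite[Theorem 2.4]{W} show that the assumption on $g$ in (2) cannot be dropped. We do not revisit these examples or the applications to $G/\Gamma$ given there.

Section \ref{sec:prelim} states the results we quote, and Section \ref{sec:calc} derives three inequalities from calculus on the line. Theorem \ref{th:main} is proved in Section \ref{sec:main}. Theorems \ref{th:cocycle} and \ref{th:spec} are deduced in Sections \ref{sec:cocycle} and \ref{sec:spec}.

\section{Preliminaries on unitary representation theory}\label{sec:prelim}
\subsection{Sobolev spaces and elliptic regularity}
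Let $\Delta$ be the sum of the squares of a fixed basis of $\mathfrak g$. The Sobolev space $\HH^s$ has norm $\norm{v}_s=\norm{(1-\Delta)^{s/2}v}$. This norm increases with $s$, and for integers $s\geq0$ it is equivalent to the sum of the norms of all derivatives of $v$ of order at most $s$. The smooth vectors form the Fr\'echet space $\HH^\infty=\bigcap_s\HH^s$, on which $G$ acts smoothly.

A \emph{distribution} is a continuous functional $\mathcal D$ on $\HH^\infty$. We take these functionals conjugate-linear, so that $\HH$ embeds linearly among them. The Lie algebra acts on distributions by $(Y\mathcal D)(v)=-\mathcal D(Yv)$, and $\mathcal D$ is invariant under $\exp(\RR Y)$ exactly when it vanishes on $Y\HH^\infty$.

All derivatives of vectors in $\HH$ are taken as distributions, so commutation relations may be applied to them freely. The space $\HH^\infty$ is a core for the skew-adjoint generator of $\pi(\exp tY)$. Hence a vector $v\in\HH$ satisfies $Yv\in\HH$ exactly when it lies in the domain of this generator. In particular, this condition is unchanged when $\pi$ is restricted to a subgroup containing $\exp(\RR Y)$.

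\begin{definition}
Let $Y\in\mathfrak g$. A vector $v$ is \emph{$Y$-smooth} if $Y^mv\in\HH$ for all $m\geq0$.
\end{definition}

The next theorem holds for unitary representations of any Lie group; see \cite[\S1]{Go} and \cite[Chapter I, Corollaries 6.5 and 6.6]{Ro}.

\begin{theorem}[Elliptic regularity]\label{th:ell}
Let $\{Y_j\}$ be a basis of $\mathfrak g$. If $v$ is $Y_j$-smooth for every $j$, then $v\in\HH^\infty$, and for $m\geq1$
\begin{align*}
\norm{v}_{2m}\leq C\Bigl(\norm{v}+\sum_j\norm{Y_j^{2m}v}\Bigr),
\end{align*}
with $C$ depending only on $m$ and the basis.
\end{theorem}

\subsection{Root subgroups and Heisenberg subgroups}
By \cite{HM} the matrix coefficients of $\pi$ tend to zero at infinity. We need only the following consequence.

\begin{theorem}[Howe--Moore]\label{th:HM}
If $v\in\HH$ and $\uu_{i,j}v=0$, then $v=0$.
\end{theorem}

We call root vectors $(U,A,Z)$ a \emph{Heisenberg triple} if $[U,A]=\pm Z$. They generate a Heisenberg group, and its center $\exp(\RR Z)$ fixes no non-zero vector by Theorem \ref{th:HM}. The restriction of $\pi$ to this group is therefore a direct integral of Schr\"odinger representations (see \cite[Chapters 6 and 7]{Fo}). Explicitly:

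\begin{theorem}[Stone--von Neumann]\label{th:SvN}
For each Heisenberg triple $(U,A,Z)$ there are a $\sigma$-finite measure space $\Omega$, a measurable function $z:\Omega\to\RR\setminus\{0\}$ and a unitary identification $\HH=L^2(\Omega\times\RR,\,d\omega\,dy)$ under which the three generators are
\begin{align*}
U=\partial_y,\qquad A=\sqrt{-1}\,z(\omega)y,\qquad Z=\pm\sqrt{-1}\,z(\omega).
\end{align*}
\end{theorem}

\section{Explicit calculations in the Schr\"odinger model}\label{sec:calc}
The three parts of the next lemma are the inequalities of Hardy, Heisenberg and Sobolev on the line.

\begin{lemma}\label{le:heis}
Let $(U,A,Z)$ be a Heisenberg triple and suppose $f,\,Uf\in\HH$.
\begin{enumerate}
\item\label{it:hardy} If $Uf$ is $A$-smooth, then $Zf$ is $A$-smooth and $\norm{Zf}\leq2\norm{AUf}$.

\medskip
\item\label{it:unc} If $f$ is $U$-smooth and $A$-smooth, then $f$ is $Z$-smooth.

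\medskip
\item\label{it:sob} Let $\Pi$ be the joint spectral projection of the commuting operators $A$, $Z$ for the set $\{\abs{A}\leq\abs{Z}\}$. Then $\norm{\Pi f}^2\leq2\norm{f}\,\norm{Uf}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the model of Theorem \ref{th:SvN}. For almost every $\omega$, the function $F=f(\omega,\cdot)$ and its derivative $F'$ lie in $L^2(\RR)$. In particular $F(y)\to0$ as $y\to\pm\infty$.

\medskip
\noindent\textbf{\emph{Proof of \eqref{it:hardy}.}} Fix $m\geq0$ and put $\Phi(y)=y^{m+1}F'(y)$, which is in $L^2(\RR)$ for almost every $\omega$. For $y\neq0$,
\begin{align*}
y^mF(y)=-y^{m+1}\int_1^\infty F'(ty)\,dt=-\int_1^\infty t^{-m-1}\Phi(ty)\,dt.
\end{align*}
Since $\norm{\Phi(t\,\cdot)}=t^{-1/2}\norm{\Phi}$, Minkowski's inequality gives $\norm{y^mF}\leq2\norm{y^{m+1}F'}$. Multiply by $\abs{z}^{m+1}$, square, and integrate over $\Omega$. This shows that $A^mZf\in\HH$ and $\norm{A^mZf}\leq2\norm{A^{m+1}Uf}$.

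\medskip
\noindent\textbf{\emph{Proof of \eqref{it:unc}.}} Integration by parts gives $\norm{F}^2\leq2\norm{yF}\,\norm{F'}$. H\"older's inequality, applied to $F$ and to its Fourier transform, gives
\begin{align*}
\norm{yF}^m\leq\norm{F}^{m-1}\norm{y^mF},\qquad
\norm{F'}^m\leq\norm{F}^{m-1}\norm{F^{(m)}}.
\end{align*}
Hence $\norm{F}^2\leq2^m\norm{y^mF}\,\norm{F^{(m)}}$. Take $m=2k$, multiply by $z^{2k}$ and integrate over $\Omega$. By Cauchy--Schwarz, $\norm{Z^kf}^2\leq4^k\norm{A^{2k}f}\,\norm{U^{2k}f}<\infty$.

\medskip
\noindent\textbf{\emph{Proof of \eqref{it:sob}.}} The projection $\Pi$ is multiplication by the indicator of $\{\abs{y}\leq1\}$. Integrate the bound $\abs{F(y)}^2\leq\norm{F}\,\norm{F'}$ over $\Omega\times[-1,1]$ and apply Cauchy--Schwarz.
\end{proof}

\begin{corollary}\label{cor:gap}
For $f\in\HH^\infty$ we have $\norm{f}\leq2\norm{\uu_{1,2}f}+2\norm{\uu_{2,1}f}$.
\end{corollary}

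\begin{proof}
Apply Lemma \ref{le:heis}\eqref{it:sob} to the triples $(\uu_{1,2},\uu_{2,3},\uu_{1,3})$ and $(\uu_{2,1},\uu_{1,3},\uu_{2,3})$, and add the results. The sets $\{\abs{\uu_{2,3}}\leq\abs{\uu_{1,3}}\}$ and $\{\abs{\uu_{1,3}}\leq\abs{\uu_{2,3}}\}$ cover the joint spectrum, so the left sides add up to at least $\norm{f}^2$.
\end{proof}

\section{Coboundaries for the unipotent flow of $SL(n,\RR)$, $n\geq3$}\label{sec:main}
\subsection{An inequality for the horocycle flow}

\begin{lemma}\label{le:sl2}
Let $U,V,X\in\mathfrak g$ satisfy $[U,V]=X$, $[X,U]=2U$ and $[X,V]=-2V$. Then for $f\in\HH^\infty$ and $m\geq1$,
\begin{align*}
\norm{V^mf}^2\leq\norm{V^{m-1}f}\,\norm{V^{m+2}Uf}.
\end{align*}
\end{lemma}

\begin{proof}
We have $VX=(X+2)V$ and $V\cdot VU=(VU-X-2)V$. By induction on $k\geq0$ these give $V^{k+1}U=\bigl(VU-kX-k(k+1)\bigr)V^k$, which we write as
\begin{align}\label{for:casimir}
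V^{k+1}U=\bigl(B_k-(k+\tfrac12)X\bigr)V^k,\qquad B_k=\tfrac12(UV+VU)-k(k+1).
\end{align}
On $\HH^\infty$ the operator $B_k$ is symmetric and commutes with the skew-symmetric operator $X$. Therefore $\re\langle B_kv,Xv\rangle=0$ for all $v\in\HH^\infty$. Applying \eqref{for:casimir} to $f$ and pairing with $XV^kf$, we get
\begin{align*}
\re\langle V^{k+1}Uf,\,XV^kf\rangle=-(k+\tfrac12)\norm{XV^kf}^2.
\end{align*}
With $k=m+1$ this yields $\norm{XV^{m+1}f}\leq\norm{V^{m+2}Uf}$. On the other hand $XV=V(X-2)$, so
\begin{align*}
\re\langle XV^{m+1}f,\,V^{m-1}f\rangle=-\re\langle(X-2)V^mf,\,V^mf\rangle=2\norm{V^mf}^2.
\end{align*}
The lemma follows by Cauchy--Schwarz.
\end{proof}

\subsection{Tame estimates for smooth solutions}

\begin{proposition}\label{po:apriori}
If $f\in\HH^\infty$ and $g=\uu_{1,2}f$, then
\begin{align}\label{for:base}
\norm{f}\leq4\norm{g}+4\norm{\uu_{2,1}^3g},
\end{align}
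and $\norm{f}_s\leq C_s\norm{g}_{s+3}$ for every even integer $s\geq0$. In particular, $\uu_{1,2}\HH^\infty$ is closed in $\HH^\infty$.
\end{proposition}

\begin{proof}
Write $U=\uu_{1,2}$. Corollary \ref{cor:gap} and Lemma \ref{le:sl2} with $m=1$ give
\begin{align*}
\norm{f}\leq2\norm{g}+2\norm{f}^{1/2}\norm{\uu_{2,1}^3g}^{1/2}
\leq2\norm{g}+\tfrac12\norm{f}+2\norm{\uu_{2,1}^3g},
\end{align*}
which is \eqref{for:base}. For the higher derivatives we use a basis of $\mathfrak g$ with elements of two kinds.

The first kind consists of a basis of the diagonal subalgebra and the $\uu_{k,\ell}$ with $k\neq2$ and $\ell\neq1$. Each such $Y$ satisfies $[Y,U]=cU$ for some $c\in\RR$. Thus $UY^mf=(Y-c)^mg$, and \eqref{for:base} applied to $Y^mf$ gives $\norm{Y^mf}\leq C_m\norm{g}_{m+3}$.

The second kind consists of
\begin{align*}
\uu_{2,1},\qquad\uu_{2,1}+\uu_{2,j},\qquad\uu_{2,1}+\uu_{j,1}\qquad(3\leq j\leq n).
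\end{align*}
The last two are the conjugates of $\uu_{2,1}$ by $\exp(-\uu_{1,j})$ and $\exp(\uu_{j,2})$, which centralize $U$. So Lemma \ref{le:sl2} applies to each $V$ in this list, with $X=[U,V]$. It gives $\norm{V^mf}\leq\max\{\norm{V^{m-1}f},\norm{V^{m+2}g}\}$. Starting from \eqref{for:base}, we obtain $\norm{V^mf}\leq C_m\norm{g}_{m+3}$ by induction.

Theorem \ref{th:ell} now gives the bound on $\norm{f}_s$. By this bound, a sequence $(f_k)$ in $\HH^\infty$ is Cauchy whenever $(Uf_k)$ is Cauchy in $\HH^\infty$. Hence $U\HH^\infty$ is closed.
\end{proof}

\subsection{Smoothness of solutions for $SL(3,\RR)$}
In this subsection $n=3$. Let $\mathcal P$ be the enveloping algebra of the diagonal subalgebra of $\mathfrak g$. We call $f$ \emph{diagonally smooth} if $\mathcal Pf\subset\HH$.

\begin{proposition}\label{po:hex}
If $f$ is diagonally smooth and $\uu_{1,2}f\in\HH^\infty$, then $f\in\HH^\infty$.
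\end{proposition}

\begin{proof}
Index the root vectors by $\ZZ/6\ZZ$ in their order around the hexagon:
\begin{align*}
(e_0,e_1,e_2,e_3,e_4,e_5)=(\uu_{1,2},\,\uu_{1,3},\,\uu_{2,3},\,\uu_{2,1},\,\uu_{3,1},\,\uu_{3,2}).
\end{align*}
Then $[e_i,e_{i+1}]=0$ and $[e_{i-1},e_{i+1}]=\pm e_i$. Set
\begin{align*}
S_i=\{v: v\text{ is diagonally smooth and }e_iv\in\HH^\infty\}.
\end{align*}
We will show that $S_i\subset S_{i+1}$ for every $i$. It follows that $f\in S_0$ lies in all the $S_i$, and then $f\in\HH^\infty$ by Theorem \ref{th:ell}.

\medskip
\noindent\textbf{Step 1.} \emph{If $v\in S_i$ and $\delta=\pm1$, then $e_{i+\delta}v$ lies in $S_i$ and is $e_{i+2\delta}$-smooth.}

Lemma \ref{le:heis}\eqref{it:hardy}, for the triple $(e_i,e_{i+2\delta},e_{i+\delta})$, shows that $e_{i+\delta}v$ is $e_{i+2\delta}$-smooth. In particular $e_{i+\delta}S_i\subset\HH$. The diagonal subalgebra normalizes each line $\RR e_j$, so $\mathcal Pe_j=e_j\mathcal P$. Hence $\mathcal PS_i\subset S_i$, and $\mathcal Pe_{i+\delta}v=e_{i+\delta}\mathcal Pv\subset\HH$. Finally, $e_ie_{i+\delta}v=e_{i+\delta}e_iv\in\HH^\infty$.

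\medskip
\noindent\textbf{Step 2.} \emph{If $v\in S_i$ is both $e_{i+2}$-smooth and $e_{i-2}$-smooth, then $v\in\HH^\infty$.}

The vector $v$ is $e_i$-smooth by the definition of $S_i$. It is $e_{i\pm1}$-smooth because $e_{i\pm1}$ preserve $S_i$. It is $e_{i+3}$-smooth by Lemma \ref{le:heis}\eqref{it:unc} for the triple $(e_{i+2},e_{i-2},e_{i+3})$. As $v$ is also diagonally smooth, Theorem \ref{th:ell} applies.

\medskip
\noindent\textbf{Step 3.} \emph{$S_i\subset S_{i+1}$.}

The argument is the same for all $i$, so we take $i=0$. Let $v\in S_0$ and $h=e_1v$. By Step 1, $h$ lies in $S_0$ and is $e_2$-smooth. By Step 2, it remains to show that $h$ is $e_{-2}$-smooth.

Consider
\begin{align*}
e_{-1}h=e_1(e_{-1}v)\pm e_0v.
\end{align*}
By Step 1 for $h\in S_0$, the left side lies in $S_0$ and is $e_{-2}$-smooth. By Step 1 for $e_{-1}v\in S_0$, the right side is $e_2$-smooth. Step 2 therefore gives $e_{-1}h\in\HH^\infty$, that is, $h\in S_0\cap S_{-1}$.

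The space $S_0\cap S_{-1}$ is preserved by $e_{-2}$. Indeed, if $w$ belongs to it, then $e_{-2}w\in S_{-1}$ by Step 1, and
\begin{align*}
e_0e_{-2}w=e_{-2}e_0w\pm e_{-1}w\in\HH^\infty.
\end{align*}
So $h$ is $e_{-2}$-smooth. Thus $e_1v=h\in\HH^\infty$ and $v\in S_1$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
After permuting the indices, $\uu_{i,j}$ becomes $U=\uu_{1,2}$.

\medskip
\noindent\textbf{\emph{Proof of (1).}} Let $N\subset G$ be the stabilizer of the line $\RR U$, and write $\Ad(x^{-1})U=\lambda(x)U$ for $x\in N$. The Lie algebra of $N$ contains the diagonal subalgebra and all root vectors except $\uu_{2,1}$ and the $\uu_{2,j}$, $\uu_{j,1}$ with $j\geq3$. Choose non-negative $\varphi_k\in C_c^\infty(N)$, of integral one for left Haar measure, whose supports shrink to the identity. Put
\begin{align*}
f_k=\int_N\varphi_k(x)\,\pi(x)f\,dx,\qquad\text{so that}\qquad
Uf_k=\int_N\varphi_k(x)\lambda(x)\,\pi(x)g\,dx.
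\end{align*}
Then $f_k$ is a smooth vector for $N$. Since $g\in\HH^\infty$, the vectors $Uf_k$ lie in $\HH^\infty$ and converge to $g$ there.

For $j\geq3$, restrict $\pi$ to the copy of $SL(3,\RR)$ on the indices $1,2,j$. The restriction has no invariant vectors, by Theorem \ref{th:HM}. Proposition \ref{po:hex} shows that $f_k$ is a smooth vector for this subgroup, so it is smooth along $\uu_{2,1}$, $\uu_{2,j}$ and $\uu_{j,1}$. By Theorem \ref{th:ell}, $f_k\in\HH^\infty$.

Since $U\HH^\infty$ is closed, $g=\lim Uf_k$ belongs to it. Since $U$ is injective on $\HH$, it follows that $f\in\HH^\infty$. Proposition \ref{po:apriori} gives the estimate for even $s$. For any other $s\geq0$, apply it to the even integer in $[s,s+2)$.

\medskip
\noindent\textbf{\emph{Proof of (2).}} The invariant distributions are exactly those that vanish on $U\HH^\infty$. This subspace is closed by Proposition \ref{po:apriori}, so it contains $g$ by the Hahn--Banach theorem. \qed

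\section{Proof of Theorem \ref{th:cocycle}}\label{sec:cocycle}
We may assume that $\uu_{i,j}$ is $U=\uu_{1,2}$, and we write $Y=\uu_{k,\ell}$. It suffices to find $h\in\HH$ with $Uh=g$. Theorem \ref{th:main} then gives smoothness and the estimates, and $U(Yh-f)=Yg-Uf=0$ gives $Yh=f$.

As in \cite[\S7]{W}, the idea is to divide $f$ by $Y$. For a root vector $W$ and $\epsilon>0$ let
\begin{align*}
R^W_\epsilon=(W+\epsilon)^{-1}=\int_0^\infty e^{-\epsilon t}\pi(\exp(-tW))\,dt,\qquad P^W_\epsilon=WR^W_\epsilon.
\end{align*}
These operators preserve $\HH^\infty$, because $\Ad(\exp tW)$ is polynomial in $t$, and they commute with the centralizer of $W$. By the spectral theorem and Theorem \ref{th:HM}, the $P^W_\epsilon$ are contractions that tend strongly to the identity as $\epsilon\to0$.

\medskip
\noindent\textbf{\emph{Proof of (1).}} Let $h_\epsilon=R^Y_\epsilon f$, so that $Uh_\epsilon=P^Y_\epsilon g$. Since $Y$ commutes with $\uu_{2,1}$, \eqref{for:base} gives
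\begin{align*}
\norm{h_\epsilon-h_\eta}\leq4\norm{(P^Y_\epsilon-P^Y_\eta)g}+4\norm{(P^Y_\epsilon-P^Y_\eta)\uu_{2,1}^3g}.
\end{align*}
Hence $h_\epsilon$ converges to some $h\in\HH$ as $\epsilon\to0$, and $Uh=g$.

\medskip
\noindent\textbf{\emph{Proof of (2).}} By Theorem \ref{th:main}, $p\in\HH^\infty$. The hypotheses place $U$, $Y$ and $Z$ in one row or in one column. So $Z=\uu_{1,m}$ or $Z=\uu_{m,2}$ with $m\geq3$, and we put $A=\uu_{2,m}$ or $A=\uu_{m,1}$ respectively. Then $(U,A,Z)$ is a Heisenberg triple and $Y$ commutes with all three of its members.

Let $q_\epsilon=R^Y_\epsilon R^Z_\epsilon f$ and $Q_\epsilon=P^Y_\epsilon P^Z_\epsilon$. From $Uf=YZp$ we get $Uq_\epsilon=Q_\epsilon p$. By Lemma \ref{le:heis}\eqref{it:hardy},
\begin{align*}
\norm{Zq_\epsilon-Zq_\eta}\leq2\norm{(Q_\epsilon-Q_\eta)Ap}.
\end{align*}
Hence $Zq_\epsilon$ converges to some $h\in\HH$, and $Uh=\lim Q_\epsilon Zp=g$. \qed

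\section{Proof of Theorem \ref{th:spec}}\label{sec:spec}
Let $U=\uu_{i,j}$ and $Z\in E_{i,j}$, and complete them to a Heisenberg triple $(U,A,Z)$ as in Section \ref{sec:cocycle}. Take the Fourier transform in $y$ in Theorem \ref{th:SvN}. Vectors become functions of $\chi\in\RR$ with values in $\mathcal K=L^2(\Omega)$, and
\begin{align*}
U=\sqrt{-1}\,\chi,\qquad A=-z\,\partial_\chi,\qquad Z=\pm\sqrt{-1}\,z.
\end{align*}
This proves (1), with $D_{i,j}(v)(\chi)=\norm{v(\chi)}_{\mathcal K}$.

If $v\in\HH^1$, then $zv$ and $\partial_\chi(zv)=-Av$ are square integrable, so $Zv$ is a continuous $\mathcal K$-valued function. Taking $v=Zg$ proves (2). In (3), $f$ is smooth by Theorem \ref{th:main}. Thus $Z^2f$ is continuous, and $Z^2g=\sqrt{-1}\,\chi\,Z^2f$ vanishes at $\chi=0$.

In (4), both $Zg$ and $Z^2g$ are continuous, and multiplication by $z$ is closed and injective on $\mathcal K$. So $(Z^2g)(0)=0$ forces $(Zg)(0)=0$. Then
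\begin{align*}
\chi^{-1}(Zg)(\chi)=\int_0^1(\partial_\chi Zg)(t\chi)\,dt
\end{align*}
is square integrable, by Minkowski's inequality. Hence $Zg=Ua$ for some $a\in\HH$, and likewise $Z'g=Ub$ for some $b\in\HH$. We finish as in \cite{W}. The vectors $a$ and $b$ are smooth by Theorem \ref{th:main}. Since $U$, $Z$, $Z'$ commute and $U$ is injective, $Z'a=Zb$. Theorem \ref{th:cocycle}(1) provides $f\in\HH^\infty$ with $Zf=a$. Then $Z(Uf-g)=0$, and so $Uf=g$. \qed

\end{document}
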